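\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\fo}{\mathfrak o}
\newcommand{\GRav}{\mathcal{GR}av}
\newcommand{\twR}{\mathsf{tw}\mathcal{RG}ra_0}

\begin{document}

\title{Gravity properad and arc systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of S.~Merkulov's theorem that twisted ribbon graphs compute the compactly supported cohomology of the spaces $\cM_{g,m+n}\times\R_+^m$, and so make these cohomology groups into a properad. We lift the graph complex to a complex of arc systems on a fixed surface. There one inequality between intersection numbers in a triangle cancels all the generators but one. No cell decomposition or compactification of moduli space is used, nor is the contractibility of the arc complex.

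\smallskip
\noindent{\sc Mathematics Subject Classification} (2020). 14H10, 18G85, 18M85, 57K20.

\noindent{\sc Key words}. Ribbon graphs, arc systems, mapping class groups, properads.
\end{abstract}

\maketitle

\section{\bf Introduction}

For $m\geq1$, $n\geq0$ and $2g+m+n\geq3$, denote by $\cM_{g,m+n}$ the moduli space of smooth genus $g$ curves with $m$ outgoing and $n$ incoming marked points. Sergei Merkulov discovered in \cite{Me} that the $\bS_m^{op}\times\bS_n$-modules
$$
\GRav(m,n):=\prod_{g}H_c^\bullet(\cM_{g,m+n}\times\R_+^m)
$$
form a properad, the {\it gravity properad}. Its compositions come from a dg properad $\twR^{\geq3}$ of ribbon graphs with black and white vertices, recalled in \S2. Write $R_g(m,n)$ for the genus $g$ part of $\twR^{\geq3}(m,n)$. We give a new proof of the main theorem of \cite{Me}.

\medskip

{\sc Theorem A}. {\it For all $g,m,n$ as above there is an isomorphism of graded $\bS_m^{op}\times\bS_n$-modules
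$$
H^\bullet(R_g(m,n))\simeq H_c^\bullet(\cM_{g,m+n}\times\R_+^m).
$$
Consequently $H^\bullet(\twR^{\geq3})\simeq\GRav$.}

\medskip

The proof in \cite{Me} rests on Kevin Costello's theorem on nodal disks \cite{Co}, which in turn needs a partial compactification of moduli space, a flow onto its boundary and an induction over strata. Theorem A can also be read off from the cell decomposition of decorated Teichm\"uller space \cite[Theorem 1.3]{Har}. The work then lies in Strebel's theorem on quadratic differentials, or in its hyperbolic counterparts \cite{BE,Pe}.

The most elementary earlier route to such results that we know of has three stages. One contracts the arc complex by Allen Hatcher's flow \cite{Hat}, then deduces that the poset of filling arc systems is contractible, and finally assembles the simplices of that poset into cells indexed by graphs. See \cite{ES,Gi} for arguments of this kind, and \cite{HOP} for another treatment of filling systems.

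We replace these three stages by a single cancellation, Proposition~\ref{cut}, which takes place in the graph complex itself, lifted to a fixed surface. It says that requiring all generators to contain one more prescribed arc does not change the cohomology. Once the prescribed arcs form a maximal system, one generator is left. So the lifted complex is a projective resolution of a one-dimensional module over the mapping class group. The Ptolemy relation identifies this module, and Theorem A follows from Poincar\'e duality. The classical case $n=0$ is proved along with the rest, and Teichm\"uller theory enters only through the basic facts listed in \S\ref{teich}.

The closest earlier idea is Lee Mosher's combing \cite{Mo1,Mo2}, which connects triangulations by repeatedly flipping the first edge crossed by a fixed oriented arc. We extend that rule to a pairing of filling systems of all degrees, which is an acyclic matching in the sense of discrete Morse theory \cite{Fo}. Filling systems go back to John Harer \cite{Har}; with the transposed differential they give Nathan Broaddus's resolution of the Steinberg module \cite{Bd}.

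The further statements of \cite{Me} on quasi-Lie bialgebras are not needed for Theorem A and are not reproved here. We point out a problem with them in \S\ref{remark}.

\subsection{Notation}
The ground field $\K$ has characteristic zero. Differentials have degree $+1$, and homology groups carry their usual non-negative grading. We identify $\bS_m^{op}$ with $\bS_m$ by inversion, and put
$$
N:=6g-6+3m+2n=\dim_\R(\cM_{g,m+n}\times\R_+^m).
$$

\section{\bf Reminder on twisted ribbon graphs (after \cite{MW,Me})}

\subsection{Generators and compositions}
Thomas Willwacher's twisting \cite{Wi}, applied to the properad of ribbon graphs \cite{MW}, gives a dg properad $\twR$. Its generators of arity $(m,n)$ are connected ribbon graphs with $m$ labelled boundaries, $n$ labelled white vertices, some unlabelled black vertices, and an ordering of the edges. Reordering the edges multiplies a graph by the sign of the permutation. The degree is the number of edges. To compose, one inserts boundaries of one graph into white vertices of another, and sums over all reattachments of the loose half-edges which respect the cyclic orders.

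Compositions never lower the valency of a black vertex, so they preserve the span $\twR^{\geq3}$ of the graphs whose black vertices have valency $\geq3$. Leaving aside the edgeless unit, we have $\twR^{\geq3}(m,n)=\prod_gR_g(m,n)$, where $2g+m+n\geq3$.

\subsection{The differential}
The twisted differential of a graph $\Gamma$ is the sum of all ways to attach a univalent black vertex, minus the sum of all ways to split a new black vertex off an old vertex. The new edge is put first. For $\Gamma\in R_g(m,n)$, the terms with a univalent black vertex cancel between the two sums. A term with a bivalent black vertex arises from both ends of an old edge, with opposite signs. What remains is
\begin{equation}\label{d}
d\Gamma=-\sum\Gamma',
\end{equation}
where $\Gamma'$ runs over the following splittings.
\begin{itemize}
\item[(i)] At a black vertex, the half-edges are divided into an unordered pair of cyclic intervals, both of size $\geq2$.
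\item[(ii)] At a white vertex of valency $k$, one chooses a half-edge and a number $2\leq l\leq k$. The $l$ consecutive half-edges starting with the chosen one move to the new black vertex.
\end{itemize}

\section{\bf The complex of filling arc systems}

\subsection{Arcs and dual graphs}
Fix a closed connected oriented surface $\Sigma$ of genus $g$, with disjoint sets $P$ and $Q$ of $m$ and $n$ labelled points. Let $G$ be the group of isotopy classes of orientation-preserving homeomorphisms of $(\Sigma,P,Q)$. Let $G_0$ be the kernel of the surjection $G\to\bS_m\times\bS_n$.

Choose a complete hyperbolic metric of finite area on $\Sigma^\circ:=\Sigma\setminus(P\cup Q)$. An {\it arc} is a simple complete geodesic with both ends in $P$. Distinct arcs meet transversally, in finitely many points. An {\it arc system} is a set of pairwise disjoint arcs. As usual, straightening identifies arc systems with isotopy classes of families of disjoint, essential, pairwise non-isotopic topological arcs (see \cite[Ch.~1]{FM}). In particular $G$ acts on them.

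The pieces obtained by cutting $\Sigma^\circ$ along an arc system $\alpha$ are its {\it faces}. We say that $\alpha$ {\it fills} if each face is either an ideal polygon with $k\geq3$ sides, or an ideal polygon with $k\geq1$ sides and a single puncture, which belongs to $Q$. The word {\it triangle} always means an unpunctured one. Adding an arc to a filling system means drawing a diagonal in a face, and the result fills again. The maximal arc systems are the filling ones whose faces are all triangles or punctured monogons (see e.g.\ \cite[\S2]{CJLS}). For any filling system, Euler's formula gives
\begin{equation}\label{euler}
N-\#\alpha=\sum_{\text{unpunctured faces}}(k-3)+\sum_{\text{punctured faces}}(k-1).
\end{equation}

Let $C^j$ be the span of the exterior monomials $\alpha=a_1\wedge\dots\wedge a_j$, where $\{a_1,\dots,a_j\}$ is a filling system. Put
$$
d\alpha:=-\sum_a a\wedge\alpha,
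$$
the finite sum running over the diagonals of the faces of $\alpha$. This makes $C$ a complex of $G$-modules, vanishing in degrees above $N$.

\subsubsection{\bf Lemma}\label{dual}
{\it Each $C^j$ is a projective $\K[G]$-module. The coinvariants $C_{G_0}$ are isomorphic to $R_g(m,n)$ as a complex of $\bS_m\times\bS_n$-modules.}

\begin{proof}
A filling system has a dual ribbon graph. It has a black vertex in each unpunctured face, a white vertex at each point of $Q$, an edge across each arc, and a boundary around each point of $P$. Every generator of $R_g(m,n)$ occurs, as one sees by gluing one polygon for each vertex. The valency condition excludes unpunctured monogons and digons, so the resulting arcs are essential and pairwise non-isotopic.

An isomorphism of dual graphs extends over the faces to a homeomorphism of $\Sigma$, which is unique up to isotopy by the Alexander trick. Hence the $G_0$-orbits of ordered filling systems are the isomorphism classes of graphs with ordered edges, and $C_{G_0}=R_g(m,n)$ as graded modules. The diagonals of an unpunctured face are dual to the splittings (i). A diagonal of a punctured $k$-gon separates $l$ consecutive sides from the puncture, with $2\leq l\leq k$, and is dual to a splitting (ii). So $d$ induces the differential (\ref{d}).

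The uniqueness of the extension also shows that filling systems have finite stabilizers in $G$. Thus $C^j$ is a direct sum of modules induced from characters of finite subgroups. Such modules are projective in characteristic zero.
\end{proof}

\subsection{Prescribing an arc}
For an arc system $\sigma$, filling or not, let $C(\sigma)\subset C$ be the subcomplex spanned by the filling systems which contain $\sigma$.

\subsubsection{\bf Proposition}\label{cut}
{\it If $\sigma\sqcup\{b\}$ is an arc system, then the inclusion $C(\sigma\cup b)\subset C(\sigma)$ is a quasi-isomorphism.}

\begin{proof}
We show that $D:=C(\sigma)/C(\sigma\cup b)$ is acyclic. A basis of $D$ is given by the filling systems which contain $\sigma$ but not $b$, and only these are considered below. Put $i(a):=\#(a\cap b)$ for an arc $a\neq b$, and $i(\alpha):=\sum_{a\in\alpha}i(a)$.

Orient $b$. Since $b\notin\alpha$, the arc $b$ starts inside some face $F_\alpha$ of $\alpha$, at a corner $v$ of that face. Call $\alpha$ {\it narrow} if $F_\alpha$ is a triangle, and {\it wide} otherwise.

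\smallskip

{\sc Step 1}: {\it let $\beta$ be narrow, let $e$ be the side of $F_\beta$ opposite to $v$, and let $s$ be either of the other two sides. Then}
\begin{equation}\label{ineq}
i(e)>i(s).
\end{equation}
\begin{center}
\begin{tikzpicture}[scale=0.85]
\draw (0,0)--(-2,2.4)--(2,2.4)--cycle;
\draw[very thick,->] (0,0)--(0,2.9);
\draw[thick] (-1,1.2) to[out=35,in=-90] (-0.5,2.4);
\draw[thick] (-1.5,1.8) to[out=35,in=-90] (-1.15,2.4);
\draw[thick] (1.3,1.56) to[out=145,in=-90] (0.85,2.4);
\node[below] at (0,0) {$v$};
\node at (-0.85,0.65) {$s$};
\node[above] at (1.45,2.4) {$e$};
\node[right] at (0,1.3) {$b$};
\end{tikzpicture}
\end{center}
Indeed, $b$ meets the triangle in pairwise disjoint geodesic segments, the first of which joins $v$ to $e$. A segment starting on $s$ cannot cross this first one. It cannot return to $s$ or tend to an end of $s$ either. So it ends on $e$. The first segment contributes one more point on $e$, which proves (\ref{ineq}).

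\smallskip

{\sc Step 2}: {\it cutting off the corner $v$ is a bijection $\alpha\mapsto\hat\alpha$ from wide systems to narrow ones.}

Let $\alpha$ be wide. The face $F_\alpha$ is not a punctured monogon. If it were, it would lift to the polygon in the upper half-plane with vertex set $\Z$, with the puncture at $\infty$ and deck transformation $z\mapsto z+1$. A lift of $b$ entering this polygon from $0$ would end at a real point $x$ with $|x|>1$, as $b$ does not end in $Q$. It would then cross its own translate, whereas $b$ is simple.

So $F_\alpha$ has at least four sides, or is punctured and has at least two. In either case there is a unique diagonal which forms a triangle with the two sides at $v$. (In a punctured digon it is the loop at the other corner.) This diagonal is crossed by $b$, so it is not $b$. Adding it to $\alpha$ gives a narrow system $\hat\alpha$.

Conversely, let $\beta$ and $e$ be as in Step 1. By (\ref{ineq}) the arc $e$ meets $b$, so $e\notin\sigma$. By (\ref{ineq}) again, $e$ differs from the other two sides of $F_\beta$, so a different face lies across it. Erasing $e$ glues a triangle onto that face along one side. Hence $\beta\setminus e$ fills and is wide. The two constructions are inverse to each other.

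\smallskip

{\sc Step 3}: {\it the pairs $(\alpha,\hat\alpha)$ cancel.}

Write $D=W\oplus U$, with $W$ spanned by the wide systems and $U$ by the narrow ones. Let $\pi:D\to U$ be the projection. Take a wide $\alpha$ and a narrow term $\beta=\alpha\cup a$ of $d\alpha$. By Step 2, $\beta=\hat\gamma$ for $\gamma=\beta\setminus e$. The new arc $a$ is a side of the triangle $F_\beta$, since otherwise $\alpha$ would be narrow too. If $a=e$, then $\gamma=\alpha$. If not, then $i(\gamma)=i(\alpha)+i(a)-i(e)<i(\alpha)$ by (\ref{ineq}). Therefore
$$
\pi d\alpha=\pm\hat\alpha+\big(\text{terms $\pm\hat\gamma$ with }i(\gamma)<i(\alpha)\big).
$$
As $i$ takes non-negative integer values, this triangular map $\pi d:W\to U$ is bijective. Given a cocycle $x\in D$, choose $w\in W$ with $\pi dw=\pi x$. Then $x-dw$ lies in $W$ and is killed by $\pi d$, so $x=dw$.
\end{proof}

\subsubsection{\bf Corollary}\label{line}
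{\it $H^j(C)=0$ for $j\neq N$, and $H^N(C)$ is one-dimensional.}

\begin{proof}
Prescribe the $N$ arcs of a maximal system $\tau$ one after another. By Proposition~\ref{cut}, the inclusion of $C(\tau)=\K\tau$ into $C(\emptyset)=C$ is a quasi-isomorphism.
\end{proof}

\section{\bf From arc systems to moduli spaces}

\subsection{Reminder on Teichm\"uller space}\label{teich}
Let $\cT$ be the Teichm\"uller space of $\Sigma^\circ$. A horocycle about a cusp is determined by its length. So a point of $\cT\times\R_+^{m+n}$ is a marked hyperbolic structure with a horocycle about each cusp. The {\it lambda length} of a geodesic $a$ between cusps is $\lambda_a:=\exp(\ell/2)$, where $\ell$ is its signed length between the horocycles. We use three standard facts.
\begin{itemize}
\item[(a)] $\cT$ is a complex manifold, $G$ acts on it holomorphically and properly discontinuously, and $\cT/G_0=\cM_{g,m+n}$ \cite[Ch.~XV]{ACG}.
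\item[(b)] For an ideal triangulation of $\Sigma^\circ$ with edge set $E$, the lambda lengths give a homeomorphism $\cT\times\R_+^{m+n}\to\R_+^E$ \cite[Theorem 3.1]{Pe}. Its inverse simply glues ideal triangles so that the horocycles match.
\item[(c)] In an ideal quadrilateral with consecutive sides $x,y,z,t$ and diagonals $a,a'$, the Ptolemy relation $\lambda_a\lambda_{a'}=\lambda_x\lambda_z+\lambda_y\lambda_t$ holds \cite[\S2]{Pe}.
\end{itemize}

Put $X:=\cT\times\R_+^m$, keeping only the horocycles about $P$. Then $X/G_0=\cM_{g,m+n}\times\R_+^m$. A maximal arc system $\tau$ becomes an ideal triangulation when each $q\in Q$ is joined to the corner of its monogon. Moving the horocycle about $q$ rescales the lambda length of this new edge and changes no other. So (b) gives a homeomorphism
\begin{equation}\label{chart}
(\lambda_a)_{a\in\tau}:X\longrightarrow\R_+^N.
\end{equation}
In particular $X$ is contractible. Let $\fo:=H_c^N(X)$ be its orientation line, a one-dimensional $G$-module. An ordering of $\tau$ orients $X$ through (\ref{chart}), and this defines a surjection of $G$-modules $\varepsilon:C^N\to\fo$.

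\subsubsection{\bf Lemma}\label{res}
{\it The sequence $\cdots\to C^{N-1}\xrightarrow{d}C^N\xrightarrow{\varepsilon}\fo\to0$ is exact.}

\begin{proof}
By Corollary~\ref{line} it suffices to check that $\varepsilon d=0$. Let $\alpha$ be a filling system with $N-1$ arcs. By (\ref{euler}), just one of its faces has diagonals, and that face is a quadrilateral or a punctured digon. It has two diagonals $a,a'$, so $d\alpha=-a\wedge\alpha-a'\wedge\alpha$.

The product $\lambda_a\lambda_{a'}$ depends only on the lambda lengths of $\alpha$. For a quadrilateral this is (c). For a punctured digon with sides $x,y$, let $r$ and $r'$ join the puncture to the corners at which the loops $a$ and $a'$ are based. Applied in the universal cover, (c) gives
$$
\lambda_a\lambda_{r'}=\lambda_r(\lambda_x+\lambda_y),\qquad
\lambda_{a'}\lambda_r=\lambda_{r'}(\lambda_x+\lambda_y),
$$
and hence the known relation $\lambda_a\lambda_{a'}=(\lambda_x+\lambda_y)^2$ (cf.\ \cite{CS}).

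Thus, with the other coordinates fixed, $\lambda_{a'}$ is a decreasing function of $\lambda_a$. So $a\wedge\alpha$ and $a'\wedge\alpha$ give opposite orientations of $X$.
\end{proof}

\subsection{Proof of Theorem A}
By (a), the group $G_0$ acts on $X$ properly and preserves its orientation. We have
$$
H^j(R_g(m,n))\simeq H^j(C_{G_0})\simeq H_{N-j}(G_0;\fo)\simeq H_{N-j}(X/G_0)\otimes\fo\simeq H_c^j(X/G_0).
$$
The first isomorphism is Lemma~\ref{dual}. The second holds because, by Lemmas~\ref{dual} and~\ref{res}, $C$ is a projective resolution of $\fo$ over $\K[G]$, and therefore over $\K[G_0]$. The third comes from the projections
$$
EG/G_0\longleftarrow(EG\times X)/G_0\longrightarrow X/G_0.
$$
Both induce isomorphisms on homology over $\K$, since $X$ is contractible and the stabilizers are finite \cite[\S VII.7]{Bn}. The fourth is Poincar\'e duality for the oriented $N$-dimensional orbifold $X/G_0$ \cite{Sa}; the factor $\fo$ makes it independent of the choice of orientation. All four commute with the action of $G/G_0=\bS_m\times\bS_n$. As $X/G_0=\cM_{g,m+n}\times\R_+^m$, the theorem is proved. \hfill$\square$

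\subsubsection{\bf Corollary}
{\it $\GRav$ is a properad. Its genus zero part with one output is, up to a degree shift, Ezra Getzler's gravity operad \cite{Ge}.}

\begin{proof}
Transport the compositions of $H^\bullet(\twR^{\geq3})$ along Theorem A. The second claim follows, as in \cite{Me}, from Benjamin Ward's theorem \cite{Wa} that the cohomology of the operad $\{R_0(1,n)\}_{n\geq2}$ of planar black and white trees is the gravity operad.
\end{proof}

\subsection{Remark on the bracket and the cobracket}\label{remark}
Nothing above depends on this remark. Let $B\in R_0(1,2)$ be the edge with two white ends. Let $L\in R_0(2,1)$ be the loop at a black vertex with a white leaf in boundary $2$. It is stated in \cite{Me} that $[B]$ and $[L]$ are the bracket and cobracket of a quasi-Lie bialgebra. We find that they do not satisfy Drinfeld's five-term relation.

Denote the exchange of the two boundaries by a bar. Up to sign, $L+\bar L$ is the differential of the loop at a white vertex, so $[\bar L]=-[L]$. Let $A_{ij}$ be obtained from $L$ by labelling its white vertex $i$ and attaching to that vertex a white leaf $j$, with the new edge last. Put $A:=A_{12}+A_{21}$. Inserting $B$ into $L$ gives $\pm A$, so $[\bar A]=-[A]$. Inserting boundary $2$ of $L$ into $B$, and summing over both labellings of the inputs, also gives $\pm A$, because the terms with a four-valent black vertex cancel. The five-term expression is therefore $\pm A\pm A\pm\bar A$, whose class is an odd multiple of $[A]$.

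However, $[A]\neq0$. Let $K$ be the loop at a black vertex with a white leaf $i$ in boundary $i$, for $i=1,2$. Let $Y_i$ be obtained from $K$ by contracting the edge to leaf $i$. The graph $A_{12}$ occurs only in $dY_1$, the graph $\bar A_{21}$ only in $dY_2$, and $K$ only in $dY_1$ and $dY_2$, always with coefficient $\pm1$. If $A=dZ$, then $Z$ involves $Y_1$ but not $Y_2$. Hence $dZ$ involves $K$, which $A$ does not.

\begin{thebibliography}{CJLS}

\bibitem[ACG]{ACG} E.~Arbarello, M.~Cornalba and P.~Griffiths, {\it Geometry of algebraic curves, II}, Springer, 2011.

\bibitem[BE]{BE} B.~Bowditch and D.~Epstein, {\it Natural triangulations associated to a surface}, Topology {\bf 27} (1988), 91--117.

\bibitem[Bd]{Bd} N.~Broaddus, {\it Homology of the curve complex and the Steinberg module of the mapping class group}, Duke Math.\ J. {\bf 161} (2012), 1943--1969.

\bibitem[Bn]{Bn} K.~Brown, {\it Cohomology of groups}, Springer, 1982.

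\bibitem[CS]{CS} L.~Chekhov and M.~Shapiro, {\it Teichm\"uller spaces of Riemann surfaces with orbifold points of arbitrary order and cluster variables}, Int.\ Math.\ Res.\ Not. (2014), 2746--2772.

\bibitem[CJLS]{CJLS} N.~Colin, R.~Jim\'enez Rolland, P.~L.~Le\'on \'Alvarez and L.~J.~S\'anchez Salda\~na, {\it On the dimension of Harer's spine for the decorated Teichm\"uller space}, arXiv:2409.04392.

\bibitem[Co]{Co} K.~Costello, {\it A dual version of the ribbon graph decomposition of moduli space}, Geom.\ Topol. {\bf 11} (2007), 1637--1652.

\bibitem[ES]{ES} D.~Egas Santander, {\it Comparing fat graph models of moduli space}, arXiv:1508.03433.

\bibitem[FM]{FM} B.~Farb and D.~Margalit, {\it A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[Fo]{Fo} R.~Forman, {\it Morse theory for cell complexes}, Adv.\ Math. {\bf 134} (1998), 90--145.

\bibitem[Ge]{Ge} E.~Getzler, {\it Two-dimensional topological gravity and equivariant cohomology}, Comm.\ Math.\ Phys. {\bf 163} (1994), 473--489.

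\bibitem[Gi]{Gi} J.~Giansiracusa, {\it Moduli spaces and modular operads}, Morfismos {\bf 17}, no.~2, 101--125.

\bibitem[Har]{Har} J.~Harer, {\it The virtual cohomological dimension of the mapping class group of an orientable surface}, Invent.\ Math. {\bf 84} (1986), 157--176.

\bibitem[Hat]{Hat} A.~Hatcher, {\it On triangulations of surfaces}, Topology Appl. {\bf 40} (1991), 189--194.

\bibitem[HOP]{HOP} S.~Hensel, D.~Osajda and P.~Przytycki, {\it Realisation and dismantlability}, Geom.\ Topol. {\bf 18} (2014), 2079--2126.

\bibitem[Me]{Me} S.~Merkulov, {\it Gravity properad and moduli spaces $\cM_{g,n}$}, arXiv:2108.10644.

\bibitem[MW]{MW} S.~Merkulov and T.~Willwacher, {\it Props of ribbon graphs, involutive Lie bialgebras and moduli spaces of curves}, arXiv:1511.07808.

\bibitem[Mo1]{Mo1} L.~Mosher, {\it Tiling the projective foliation space of a punctured surface}, Trans.\ Amer.\ Math.\ Soc. {\bf 306} (1988), 1--70.

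\bibitem[Mo2]{Mo2} L.~Mosher, {\it A user's guide to the mapping class group: once punctured surfaces}, arXiv:math/9409209.

\bibitem[Pe]{Pe} R.~Penner, {\it The decorated Teichm\"uller space of punctured surfaces}, Comm.\ Math.\ Phys. {\bf 113} (1987), 299--339.

\bibitem[Sa]{Sa} I.~Satake, {\it On a generalization of the notion of manifold}, Proc.\ Nat.\ Acad.\ Sci.\ USA {\bf 42} (1956), 359--363.

\bibitem[Wa]{Wa} B.~Ward, {\it Maurer--Cartan elements and cyclic operads}, J.\ Noncommut.\ Geom. {\bf 10} (2016), 1403--1464.

\bibitem[Wi]{Wi} T.~Willwacher, {\it M.~Kontsevich's graph complex and the Grothendieck--Teichm\"uller Lie algebra}, Invent.\ Math. {\bf 200} (2015), 671--760.

\end{thebibliography}

\end{document}
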